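\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}

\title{Cutting planar random walks via persistence probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a random walk in the plane, let $P(n)$ be the probability that some straight line separates an initial part of its first $n$ steps from the remainder. We show that $P(n)=\Theta(1/\log\log n)$ for every centred, genuinely two-dimensional walk whose steps have a finite moment of order greater than two. This includes the simple random walk on $\Z^2$.

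We also determine the order of the probability that planar Brownian motion can be cut by a line up to an error $\eps$. This gives a sharp quantitative form, and a short new proof, of the theorem of Bass and Burdzy that Brownian paths have no cut lines.
\end{abstract}

\section{Introduction}

Given points $S_0,\dots,S_n$ in the plane, a \emph{cut line} is a straight line which, for some $0\le k<n$, has $S_0,\dots,S_k$ strictly on one side and $S_{k+1},\dots,S_n$ strictly on the other. The polygonal path through the points crosses such a line exactly once. How likely is a random walk to have a cut line?

In one dimension the question is about points of increase. Dvoretzky, Erd\H{o}s and Kakutani~\cite{DEK} proved that Brownian motion has none. Peres~\cite{Peres} found the quantitative form of this theorem: an $n$-step simple random walk, or a walk with continuous symmetric steps, has a point of increase with probability $\Theta(1/\log n)$.

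The planar problem is harder, because the direction of the line may be chosen after looking at the path. Taylor~\cite[Problem~8]{Taylor} asked whether planar Brownian motion has cut lines, and Bass and Burdzy devoted a memoir~\cite{BB} to proving that it does not. The plane is the borderline case, since an argument of Pemantle, reported in~\cite{BB}, shows that cut planes do exist in three dimensions. This leaves the planar counterpart of the problem solved by Peres. As far as we know, the order of the probability of a cut line has not been determined for any centred, genuinely two-dimensional walk with finite variance.

Our main result finds this order.

\begin{theorem}\label{thm:main}
Let $(S_k)_{k\ge0}$ be a random walk in $\R^2$ whose steps have mean zero, a non-singular covariance matrix and a finite moment of some order $\kappa>2$. As $n\to\infty$, the probability that $S_0,\dots,S_n$ has a cut line is
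\[
 P(n)=\Theta\Big(\frac1{\log\log n}\Big).
\]
\end{theorem}

There is a matching statement for a standard planar Brownian motion $(B_s)_{0\le s\le1}$. We say that $B$ has an \emph{$\eps$-cut line} if there are a time $t\in[0,1]$ and a unit vector $u$ with
\[
 \ip u{B_s}\le\ip u{B_t}+\eps\ \text{ for all }s\le t,\qquad
 \ip u{B_s}\ge\ip u{B_t}-\eps\ \text{ for all }s\ge t.
\]

\begin{theorem}\label{thm:BM}
As $\eps\to0$, the probability that $B$ has an $\eps$-cut line is
\[
 P^{\mathrm{BM}}(\eps)=\Theta\Big(\frac1{\log\log(1/\eps)}\Big).
\]
\end{theorem}

The theorem of Bass and Burdzy follows on letting $\eps\to0$. We do not use it in the proof.

\paragraph{The method and a connection to graphic sequences.}
Our proof shares some tools with the approach by which Balister, Donderwinkel, Groenland, Johnston and Scott~\cite{BDGJS} counted graphic sequences. They express a global condition as the event that a process stays non-negative, split the path at its returns to a line, and use invariance under permutations and sign changes to evaluate the resulting \emph{persistence probability} exactly. They also absorb a bounded amount of slack by attaching extra steps to the start of the walk.

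Exact evaluations suit our problem well, since even a stray factor of $\log n$ would be far too large. We apply them to a line that is rotated until it touches the path. This shows that a cut line with slope in a prescribed interval $J$ has probability $O(|J|+1/\log n)$; see Proposition~\ref{prop:short}.

To gain the factor $\log\log n$, we show that the first cut is followed, on average, by many more. This principle is familiar from the one-dimensional problem~\cite{Peres}. The obstacle in the plane is that being the first cut depends on the future of the path. However, it depends only on the \emph{convex hull} of the future, so pieces of the path in the interior of this hull can be resampled to create further cuts.

\paragraph{Related separation problems.}
Much is known when the splitting time is fixed in advance. Sparre Andersen's formula~\cite{SA} for the persistence probability was extended to the plane by Vysotsky and Zaporozhets~\cite{VZ}, and to all dimensions and several walks by Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ}. Recent work gives a wall-crossing proof~\cite{KT}, removes the assumptions of symmetry and general position~\cite{BZ}, and treats Brownian convex hulls~\cite{Kab}. Results of this kind give the \emph{expected number} of times at which a planar walk can be cut. This has order $\log n$, so it yields no upper bound on $P(n)$.

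Our lower bound is a second moment calculation. It works in every dimension, and so it also gives the random walk version of Pemantle's result (see Proposition~\ref{prop:lower}).

\paragraph{Paper overview.}
Section~\ref{sec:reform} reduces the upper bounds to a statement about intervals of slopes for a Gaussian walk. Section~\ref{sec:proof} contains the rearrangement lemmas and the main argument. Two lemmas needed there, and the lower bound, are proved in Section~\ref{sec:postponed}. Section~\ref{sec:conclusion} lists some remaining questions, and Appendix~\ref{app:notation} collects the notation.

\section{Reformulation and notation}\label{sec:reform}

The letters $c$ and $C$ denote positive constants, which may change from line to line and may depend on the step distribution. We write $|J|$ for the length of an interval $J$, with $|\emptyset|=0$. Invertible linear maps preserve cut lines, so we assume throughout that the steps have identity covariance matrix, and that $S_0=0$.

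We use the following weak form of strong approximation.

\begin{theorem}[see \cite{GZ}]\label{thm:coupling}
Let $S$ be a random walk in $\R^d$ whose steps have mean zero, identity covariance and a finite moment of order $\kappa>2$. There is a $\delta\in(0,1/2)$ such that, for every $n$, the walk can be coupled with a standard Brownian motion $B$ so that
\[
 \Prb\Big(\sup_{s\le n}|S_{\lfloor s\rfloor}-B_s|>n^{1/2-\delta}\Big)\le Cn^{-\delta}.
\]
\end{theorem}

This follows from the coupling in~\cite{GZ}, for which $\E\max_{k\le n}|S_k-B_k|^\kappa\le Cn$, by Markov's inequality and the Gaussian tail of the oscillation of $B$ on a unit interval.

\subsection{From lines to intervals of slopes}

For $a\in\R$, let $h_a(x,y)=y-ax$ be the height of $(x,y)$ above the line of slope $a$ through the origin. We consider only slopes in $\cA=[-10^{-4},10^{-4}]$. Let $B$ be a standard planar Brownian motion. For integers $0\le k\le n$, define
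\begin{align*}
 A_k&=\{a\in\cA: h_a(B_k-B_j)\ge-20\text{ for all integers }0\le j\le k\},\\
 A'_k&=\{a\in\cA: h_a(B_j-B_k)\ge-20\text{ for all integers }k\le j\le n\}.
\end{align*}
These are independent closed intervals, possibly empty. We set
\[
 I_k=A_k\cap A'_k\qquad\text{and}\qquad U_n=\bigcup_{k=0}^nI_k.
\]
Thus $U_n$ is the set of slopes at which the Gaussian walk $B_0,\dots,B_n$ can be cut with slack~$20$.

\begin{lemma}\label{lem:reduction}
Suppose that $\Prb(U_n\ne\emptyset)=O(1/\log\log n)$ as $n\to\infty$ through powers of two. Then the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:BM} hold.
\end{lemma}

Before the proof, here is a heuristic for the order $1/\log\log n$. A fixed slope lies in $I_k$ with probability about $1/\sqrt{k(n-k)}$, so $\sum_k|I_k|$ has bounded mean. Now suppose that $I_k\ne\emptyset$. Each scale of the path around time $k$ blocks a rotation of the line through an angle $\varphi$ with probability of order $\varphi$. The $i$ largest scales should therefore leave free an interval of slopes of length about $1/i$, and the times at the $i$th scale should contribute about $1/i$ to the mean of $\sum_l|I_l|$. Summing over the roughly $\log n$ scales gives $\log\log n$.

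We prove Lemma~\ref{lem:reduction} in three steps.

\paragraph{Step 1: Every time has many small increments around it.}
Let $M$ be the largest even integer with $2^{M/2}\eps\le1$. Fix a dyadic subinterval of $[0,1]$ of length $2^{-M}$. For $1\le j\le M$, let $2^{-j/2}N_j$ be the increment of $B$ over the dyadic interval of length $2^{-j}$ that contains it. Each coordinate of $(N_j)_{j\le M}$ is a Gaussian vector with covariance matrix $(2^{-|i-j|/2})$, whose eigenvalues are less than $6$. Hence $\E\exp(\sum_j|N_j|^2/24)\le2^M$, and $\sum_j|N_j|^2>64M$ has probability at most $4^{-M}$.

By the union bound, the following holds with probability at least $1-2^{-M}$: for each of the $2^M$ choices of interval, at least $M/4$ indices $j\in(M/2,M]$ have $|N_j|\le16$.

\paragraph{Step 2: Sample the Brownian motion.}
Suppose that this event holds and that $B$ has an $\eps$-cut line with time $t$ and normal $u$. After applying one of a fixed finite set of rotations, $u$ is proportional to $(-a,1)$ with $a\in\cA$, so that $h_a=\sqrt{1+a^2}\,\ip u\cdot$. Take an interval of length $2^{-M}$ containing $t$, and one of the indices $j$ from Step~1.

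Put $\tilde B_s=2^{j/2}B_{2^{-j}s}$, and let $[k,k+1]\ni2^jt$ be the interval over which $\tilde B$ has increment $N_j$. For integers $i\le k<i'$ we have $\ip u{\tilde B_i}\le\ip u{\tilde B_{i'}}+2$. Therefore $\ip u{\tilde B_k-\tilde B_i}\ge-18$ and $\ip u{\tilde B_{i'}-\tilde B_k}\ge-2$, so $a$ lies in the set $U_{2^j}$ defined from $\tilde B$. This happens for at least $M/4$ values of $j$, and Markov's inequality gives
\[
 P^{\mathrm{BM}}(\eps)\le2^{-M}+\frac CM\sum_{M/2<j\le M}\Prb(U_{2^j}\ne\emptyset)\le\frac C{\log M}\le\frac C{\log\log(1/\eps)}.
\]

\paragraph{Step 3: Pass to a general walk.}
Suppose that $\ip u{S_i}\le y\le\ip u{S_{i'}}$ for all $i\le k<i'$, and that the error in Theorem~\ref{thm:coupling} is at most $e=n^{1/2-\delta}$. Then $\ip u{B_s}\le y+e$ for $s\le k+1$, and $\ip u{B_s}\ge y-e$ for $s\ge k+1$. By scaling,
\[
 P(n)\le P^{\mathrm{BM}}(2n^{-\delta})+Cn^{-\delta}=O(1/\log\log n).
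\]
This proves Lemma~\ref{lem:reduction}.\qed

\section{Proof of the main results}\label{sec:proof}

Both theorems come from the next two propositions.

\begin{prop}\label{prop:upper}
As $n\to\infty$ through powers of two, $\Prb(U_n\ne\emptyset)=O(1/\log\log n)$.
\end{prop}

For a walk $S$ in $\R^d$ and a unit vector $u$, let $E_k(u)$ be the event that $\ip u{S_i}<\ip u{S_k}<\ip u{S_j}$ for all $0\le i<k<j\le n$.

\begin{prop}\label{prop:lower}
Let $S$ be as in Theorem~\ref{thm:coupling} and let $n$ be large. The probability that $E_k(u)$ holds for some $u$ and some $k\in[n/4,n/2]$ is at least $c/\log\log n$ if $d=2$, and at least $c$ if $d\ge3$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:BM}]
The upper bounds follow from Proposition~\ref{prop:upper} and Lemma~\ref{lem:reduction}. On $E_k(u)$, a small translate of the line through $S_k$ with normal $u$ is a cut line, which gives the lower bound in Theorem~\ref{thm:main}. For Theorem~\ref{thm:BM}, apply Proposition~\ref{prop:lower} to $(\sqrt nB_{k/n})_{k\le n}$ with $n=\lceil\eps^{-3}\rceil$. Outside an event of probability $O(\eps)$, the oscillation of $B$ on every interval $[k/n,(k+1)/n]$ is at most $\eps$, and then $E_k(u)$ yields an $\eps$-cut line.
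\end{proof}

The rest of this section concerns Proposition~\ref{prop:upper}. We prove Proposition~\ref{prop:lower} in Section~\ref{subsec:lower}.

\subsection{Some useful lemmas}\label{subsec:useful}

Let $p_n=\frac{(2n-1)!!}{2^nn!}$, with $p_0=1$. Then $\sum_np_nx^n=(1-x)^{-1/2}$ and $p_n\le(n+1)^{-1/2}$. We call $l\in\{0,\dots,n\}$ a \emph{point of increase} of $Z_0,\dots,Z_n$ if $Z_i<Z_l$ for all $i<l$ and $Z_j>Z_l$ for all $j>l$.

\begin{lemma}\label{lem:SA}
Let $n\ge1$, and suppose that the law of $(X_1,\dots,X_n)\in\R^n$ is invariant under permutations and sign changes of the coordinates. Suppose also that distinct subsets of the coordinates almost surely have distinct sums. Let $Z_k=X_1+\dots+X_k$. Then
\begin{itemize}
\item[(i)] $0$ is a point of increase with probability $p_n$;
\item[(ii)] $0$ and $n$ are both points of increase with probability $1/(2n)$.
\end{itemize}
\end{lemma}

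Part (i) is Sparre Andersen's theorem, in the form given in~\cite[Lemma~3.4]{BDGJS}. The value in (ii) was observed by Mori, Majumdar and Schehr~\cite{MMS}, and a rotation argument related to the one below appears in~\cite{MP}.

\begin{proof}[Proof of (ii)]
Extend the sequence by $X_{i+n}=-X_i$. Then $Z_{i+n}=Z_n-Z_i$, so $Z$ has period $2n$, and its $2n$ values are almost surely distinct. Each of the $2n$ shifts $(X_{i+1},\dots,X_{i+n})$ has the law of $(X_1,\dots,X_n)$.

The $i$th shift has the required property if and only if $Z_i$ is the smallest and $Z_{i+n}$ the largest of $Z_i,\dots,Z_{i+n}$. The other half of the period is the image of this half under $z\mapsto Z_n-z$, which swaps $Z_i$ and $Z_{i+n}$. So the property holds if and only if $Z_i$ is the minimum over the whole period. This is the case for exactly one shift.
\end{proof}

For a walk with i.i.d.\ continuous symmetric steps, let $f_n$ be the probability that $0$ is the only point of increase of $Z_0,\dots,Z_n$. Splitting a positive walk at its last point of increase and using Lemma~\ref{lem:SA} gives
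\begin{equation}\label{eq:renewal}
 p_n=f_n+\sum_{l=1}^n\frac{f_{n-l}}{2l},\qquad\text{so}\qquad
 \sum_{n\ge0}f_nx^n=\frac{(1-x)^{-1/2}}{1+\frac12\log\frac1{1-x}}.
\end{equation}
In particular, $f_n$ does not depend on the step distribution. Taking $x=1-1/N$ shows that
\begin{equation}\label{eq:fsum}
 \sum_{n=0}^Nf_n\le\frac{C\sqrt N}{\log N}\qquad(N\ge2).
\end{equation}

In the next two lemmas we remove the slack by attaching a step to the start of the walk, as in the proof of~\cite[Proposition~3.6]{BDGJS}.

\begin{lemma}\label{lem:last}
Let $a\in\cA$ and $n\ge0$, and put $Z_j=h_a(B_j)$. The probability that $Z_0,\dots,Z_n\ge-20$ and that no $l\ge1$ is a point of increase is at most $C(f_n+f_{n+1})$.
\end{lemma}

\begin{proof}
Attach an independent step to the start of the walk. With probability at least $c$ it exceeds $20$. In that case, on the event in the lemma, the longer walk stays positive and its last point of increase is $0$ or $1$. By the decomposition leading to \eqref{eq:renewal}, this has probability $f_{n+1}+f_n/2$.
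\end{proof}

The following is a localised version of an argument of Baxter~\cite{Baxter} and of Vysotsky and Zaporozhets~\cite{VZ}.

\begin{lemma}\label{lem:rotate}
For every closed interval $J\subseteq\cA$ and every integer $k\ge0$,
\[
 \Prb\big(\exists a\in J: h_a(B_j)\ge-20\text{ for }j=0,\dots,k\big)\le C\,\frac{1+|J|\log(k+2)}{\sqrt{k+1}}.
\]
\end{lemma}

\begin{proof}
With positive probability, a step $z$ has $h_a(z)\ge20$ for all $a\in\cA$. Attaching such a step to the start, we see that it suffices to prove the bound with $0$ in place of $-20$.

Let $b$ be the least $a\in J$ for which $h_a(B_1),\dots,h_a(B_k)\ge0$, if there is one. By Lemma~\ref{lem:SA}(i), $b=\min J$ with probability $p_k$. If $b>\min J$, then $h_b(B_\ell)=0$ for some $1\le\ell\le k$, so $b$ is the slope $b_\ell$ of the vector $B_\ell$.

Fix $\ell$. The slope $b_\ell$ has the Cauchy distribution, so $\Prb(b_\ell\in J)\le|J|/\pi$. It is unchanged by cyclic shifts of the first $\ell$ steps. Almost surely exactly one of these $\ell$ shifts keeps $h_{b_\ell}$ non-negative up to time $\ell$, namely the one that starts at the lowest point. Given the first $\ell$ steps, the remaining steps keep $h_{b_\ell}$ non-negative with probability $p_{k-\ell}$, whatever the value of $b_\ell$. The probability that $b$ exists is therefore at most
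\[
 p_k+\frac{|J|}\pi\sum_{\ell=1}^k\frac{p_{k-\ell}}\ell\le C\,\frac{1+|J|\log(k+2)}{\sqrt{k+1}}.\qedhere
\]
\end{proof}

Taking $J$ to be a single point, and using the independence of $A_k$ and $A_k'$, we obtain
\begin{equation}\label{eq:mass}
 \E\sum_{k=0}^n|I_k|=\sum_{k=0}^n\int_\cA\Prb(a\in I_k)\,da\le\sum_{k=0}^n\frac C{\sqrt{(k+1)(n-k+1)}}\le C.
\end{equation}

\subsection{A first bound}\label{subsec:first}

We now bound the probability of a cut with slope in a given interval. The proof looks at an endpoint of the set of admissible slopes, much as one counts flips in dynamical percolation~\cite{HPS}.

\begin{prop}\label{prop:short}
For every $m\ge2$ and every closed interval $J\subseteq\cA$,
\[
 \Prb(U_m\cap J\ne\emptyset)\le C\Big(|J|+\frac1{\log m}\Big).
\]
\end{prop}

\begin{proof}
When $A_k\cap J\ne\emptyset$, let $\alpha_k$ be its least element, which is a function of the first $k$ steps. Let $F_k$ be the event that $A_k\cap J\ne\emptyset$, that $\alpha_k\in A'_k$, and that the walk $(h_{\alpha_k}(B_{k+j}-B_k))_{j=0}^{m-k}$ has no point of increase $j\ge1$. Conditioning on the first $k$ steps and using Lemmas~\ref{lem:last} and~\ref{lem:rotate}, we get
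\begin{equation}\label{eq:Fk}
 \Prb(F_k)\le C(1+|J|\log(m+2))\,\frac{f_{m-k}+f_{m-k+1}}{\sqrt{k+1}}.
\end{equation}

We claim that if $U_m\cap J\ne\emptyset$, then some $F_k$ holds either for $B$ or for the reversed walk $(B_m-B_{m-j})_j$. To see this, note first that if $a\in A_k$ and $j\ge1$ is a point of increase of $(h_a(B_{k+j}-B_k))_j$, then all the inequalities defining $I_{k+j}$ hold strictly at $a$. So $I_{k+j}$ then contains a neighbourhood of $a$ in $\cA$. Now let $b=\min(U_m\cap J)$.
\begin{itemize}
\item If $b=\min J$, let $k$ be the largest index with $b\in I_k$. Then $\alpha_k=b$, and $F_k$ holds by the maximality of $k$.
\item If $b>\min J$, take any $k$ with $b\in I_k$. Since $b$ is the least element of $A_k\cap A_k'\cap J$, it is the least element of $A_k\cap J$ or of $A_k'\cap J$. In the first case $F_k$ holds by the minimality of $b$. Reversing the walk interchanges the two cases.
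\end{itemize}
This proves the claim, so $\Prb(U_m\cap J\ne\emptyset)\le2\sum_k\Prb(F_k)$.

Apply this to each length $m'\in[m/2,m]$. By \eqref{eq:Fk} and \eqref{eq:fsum},
\[
 \sum_{m/2\le m'\le m}\Prb(U_{m'}\cap J\ne\emptyset)\le C(1+|J|\log m)\,\sqrt m\cdot\frac{\sqrt m}{\log m}.
\]
So the required bound holds for at least one such $m'$. Finally, $[0,m]$ is covered by two intervals of length $m'$, and a cut remains a cut when the walk is restricted to an interval containing it. Hence $\Prb(U_m\cap J\ne\emptyset)\le2\,\Prb(U_{m'}\cap J\ne\emptyset)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}\label{subsec:upper}

\paragraph{Scales and blocks.}
Let $n$ be a large power of two, and put
\[
 L=\log n,\qquad w=\lfloor\tfrac1{16}\log_2L\rfloor,\qquad t_i=4^{-i}n,\qquad
 \cI=\{i\in\Z:2^w\le i<4^w\}.
\]
Let $m=t_{2\cdot4^w}$. Then $m$ and the $t_i$ with $i\in\cI$ are integers, and
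\begin{equation}\label{eq:scales}
 \log m\ge L/2,\qquad\log(n/m)\le3L^{1/8},\qquad L\sqrt m=o(\sqrt{t_i})\ \text{ uniformly in }i\in\cI.
\end{equation}
Our aim is to show that $\Prb(U_n\ne\emptyset)=O(1/w)$.

A \emph{block} is an interval $Q=[q,q+m]\subseteq[0,n]$ with $q$ a multiple of $m$. It is \emph{active} if $I_k\ne\emptyset$ for some integer $k\in Q$. When $U_n\ne\emptyset$, let $Q^*$ be the first active block. Let $\osc(Q)=\max_{s,s'\in Q}|B_s-B_{s'}|$, and call $Q$ \emph{calm} if $\osc(Q)\le\sqrt m\log L$.

Write $T_-=q$ and $T_+=n-q-m$, and call $Q$ \emph{central} if $T_-,T_+\ge4t_{2^w}$. The weights $\pi_Q=m/\sqrt{T_-T_+}$ of the central blocks satisfy
\begin{equation}\label{eq:weights}
 \sum_{Q\text{ central}}\pi_Q\le C.
\end{equation}
The path outside a central block $Q$ is described by
\[
 W^-(s)=B_q-B_{q-s}\quad(0\le s\le T_-),\qquad W^+(s)=B_{q+m+s}-B_{q+m}\quad(0\le s\le T_+).
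\]
These are independent Brownian motions, and they are independent of the increments of $B$ inside $Q$. For $R\ge\sqrt m$, consider the closed interval
\[
 J^R(Q)=\{a\in\cA:h_a(W^\pm(s))\ge-R\text{ for both signs and all }s\in[0,T_\pm]\}.
\]
Apply Lemma~\ref{lem:rotate} to each of $W^\pm$, sampled at the multiples of $(R/20)^2$. With \eqref{eq:scales}, this gives
\begin{equation}\label{eq:JR}
 \Prb(J^R(Q)\ne\emptyset)\le CL^{1/4}\,\frac{R^2}m\,\pi_Q.
\end{equation}

\paragraph{Room for further cuts.}
Let $\gamma\colon[0,4]\to\R^2$ be the piecewise linear path with
\[
 \gamma(0)=(0,0),\quad\gamma(1)=(0,10),\quad\gamma(2)=(0,40),\quad\gamma(3)=(-100,100),\quad\gamma(4)=(100,100).
\]
Its second segment lies well inside the triangle with vertices $\gamma(0)$, $\gamma(3)$ and $\gamma(4)$. For a central block $Q$ and $i\in\cI$, let $G_i$ be the event that
\begin{equation}\label{eq:template}
 |t_i^{-1/2}W^+(st_i)-\gamma(s)|\le1
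\end{equation}
for all $s\in[0,4]$. Let $J_i$ be the interval of those $a\in\cA$ for which
\[
 h_a(W^-(s))\ge-\sqrt{t_i}\ \text{ on }[0,T_-]\qquad\text{and}\qquad h_a(W^+(s))\ge35\sqrt{t_i}\ \text{ on }[2t_i,T_+].
\]
We measure the room for further cuts after $Q$ by
\[
 V(Q)=\sum_{i\in\cI}\one_{G_i}|J_i|,
\]
which depends only on $W^-$ and $W^+$. The first of the following lemmas says that the first active block has bounded room on average. The second says that a block with a prescribed admissible slope is very likely to have room of order $w$.

\begin{lemma}\label{lem:resample}
We have $\sum_{Q\textup{ central}}\E\big[V(Q)\one_{\{Q^*=Q,\ Q\textup{ calm}\}}\big]\le C$.
\end{lemma}

\begin{lemma}\label{lem:narrow}
Let $R=3\sqrt m\log L$. There are constants $c_0,c_1>0$ such that, for every central block $Q$ and every $a\in\cA$,
\[
 \Prb\big(a\in J^R(Q),\ V(Q)<c_0w\big)\le CL^{-c_1}\,\frac{R^2}m\,\pi_Q.
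\]
\end{lemma}

We prove them in Section~\ref{sec:postponed}. A central block with $V(Q)<c_0w$ will be called \emph{narrow}.

\paragraph{Completing the proof.}
Let $\Omega$ be the event that every block has $\osc(Q)\le L\sqrt m$ and that $B$ oscillates by at most $L$ on every interval $[k,k+1]\subseteq[0,n]$. Then $\Prb(\Omega^c)\le Cne^{-cL^2}$. On $\Omega$, for any $\lambda\ge1$, any central block $Q$ and any integer $k\in Q$,
\begin{equation}\label{eq:inclusion}
 \osc(Q)\le\lambda\sqrt m\quad\Longrightarrow\quad I_k\subseteq J^{3\lambda\sqrt m}(Q).
\end{equation}
Indeed, $|h_a(z)|\le2|z|$, so $a\in I_k$ implies $h_a(W^\pm(s))\ge-20-2L-2\lambda\sqrt m$. We now consider the four possibilities for $Q^*$.

\emph{The block $Q^*$ is not central.} Then $I_k\ne\emptyset$ for some $k$ within distance $5t_{2^w}$ of $0$ or $n$. By Lemma~\ref{lem:rotate}, $\Prb(I_k\ne\emptyset)\le CL^2/\sqrt{(k+1)(n-k+1)}$. The sum over these $k$ is at most $CL^22^{-2^w}=o(1/L)$.

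\emph{The block $Q^*$ is central but not calm.} On $\Omega$ we have $J^{3L\sqrt m}(Q^*)\ne\emptyset$, by \eqref{eq:inclusion}. A fixed block fails to be calm with probability at most $Ce^{-c(\log L)^2}$, independently of $W^\pm$. By \eqref{eq:weights} and \eqref{eq:JR}, this case contributes at most $CL^3e^{-c(\log L)^2}=o(1/L)$ on $\Omega$.

\emph{The block $Q^*$ is central, calm and narrow.} Fix $Q$, and let $U^Q$ be the set $U_m$ defined from the part of the walk in $Q$. Then $I_k\subseteq U^Q$ for every integer $k\in Q$. So on $\Omega$, if $Q$ is active and calm, then $U^Q\cap J^R(Q)\ne\emptyset$ with $R=3\sqrt m\log L$. The set $U^Q$ is independent of $W^\pm$. Conditioning on $W^\pm$ and applying Proposition~\ref{prop:short}, we get
\begin{align*}
 \Prb\big(Q\text{ narrow},\ U^Q\cap J^R(Q)\ne\emptyset\big)
 &\le C\,\E\big[|J^R(Q)|\one_{\{Q\text{ narrow}\}}\big]+\frac CL\,\Prb(J^R(Q)\ne\emptyset)\\
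 &\le C\big(L^{-c_1}+L^{-3/4}\big)(\log L)^2\,\pi_Q.
\end{align*}
Here we integrated Lemma~\ref{lem:narrow} over $a$ and used \eqref{eq:JR}. By \eqref{eq:weights}, the sum over $Q$ is $o(1/\log L)$.

\emph{The block $Q^*$ is central, calm and not narrow.} By Lemma~\ref{lem:resample} and Markov's inequality, this has probability at most $C/(c_0w)$.

Adding these contributions gives $\Prb(U_n\ne\emptyset)=O(1/w)=O(1/\log\log n)$.\qed

\section{The postponed proofs}\label{sec:postponed}

\subsection{Resampling inside the convex hull}

Let $K=[-4,4]\times[7,43]$. We first estimate the chance that a Brownian bridge crosses $K$ with a cut at a given time and slope.

\begin{lemma}\label{lem:bridge}
Let $Y$ be a planar Brownian bridge on $[0,1]$ from $z_0$ to $z_1$, where $|z_0-\gamma(1)|\le1$ and $|z_1-\gamma(2)|\le1$. Let $a\in\cA$, $s\in[1/3,2/3]$ and $\eps\in(0,1]$. With probability at least $c\eps^2$, the bridge stays in $K$, we have $h_a(Y_s)\in[20,30]$, and
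\[
 h_a(Y_{s'})\le h_a(Y_s)+\eps\ \text{ for }s'\le s,\qquad h_a(Y_{s'})\ge h_a(Y_s)-\eps\ \text{ for }s'\ge s.
\]
\end{lemma}

\begin{proof}
Put $g_a(x,y)=x+ay$. The processes $g_a(Y)$ and $h_a(Y)$ are independent one-dimensional bridges with variance parameter $1+a^2$. If $|g_a(z)|\le3$ and $8\le h_a(z)\le42$, then $z\in K$. The bridge $g_a(Y)$ has endpoints in $[-1.1,1.1]$, so it stays in $[-3,3]$ with probability at least $c$.

The bridge $h_a(Y)$ runs from some $y_0\in[8.9,11.1]$ to some $y_1\in[38.9,41.1]$. Write $k^I_s$ for the transition density of the corresponding Brownian motion killed on leaving the interval $I$. The free transition density at time $1$ is at most $1$, so the requirements on $h_a(Y)$ hold with probability at least
\[
 \int_{20}^{30}k_s^{(8,\,y+\eps)}(y_0,y)\,k_{1-s}^{(y-\eps,\,42)}(y,y_1)\,dy.
\]
When $s$ and $|I|$ range over compact subsets of $(0,\infty)$, we have the standard bound
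\[
 k^I_s(x,y)\ge c\operatorname{dist}(x,\partial I)\operatorname{dist}(y,\partial I).
\]
So each factor in the integrand is at least $c\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:resample}]
Fix a central block $Q=[q,q+m]$ and $i\in\cI$. Write $t=t_i$ and $D_i(Q)=[q+m+t,\,q+m+2t]$. We will show that
\begin{equation}\label{eq:onescale}
 \E\big[|J_i|\one_{G_i}\one_{\{Q^*=Q,\ Q\text{ calm}\}}\big]\le C\,\E\Big[\one_{\{Q^*=Q\}}\sum_{l\in D_i(Q)\cap\Z}|I_l|\Big].
\end{equation}
For fixed $Q$, the intervals $D_i(Q)$ are disjoint. The events $\{Q^*=Q\}$ are also disjoint. So the lemma follows by summing \eqref{eq:onescale} over $i$ and $Q$ and using \eqref{eq:mass}.

Let $\cF$ be generated by the values of $B$ outside the interior of $D_i(Q)$. Given $\cF$, the path on $D_i(Q)$ is a Brownian bridge. Let $H$ be the event that $Q$ is calm and that \eqref{eq:template} holds for $s\in[0,1]\cup[2,4]$. Both $H$ and $J_i$ are $\cF$-measurable. Let $H'$ be the event that $W^+(s)\in\sqrt t\,K$ for all $s\in[t,2t]$. Note that $G_i\cap\{Q\text{ calm}\}\subseteq H\cap H'$.

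On $H\cap H'$, every point $B_j$ with $j\in D_i(Q)$ lies in the triangle with vertices
\[
 B_{q+m},\qquad B_{q+m+3t},\qquad B_{q+m+4t}.
\]
For $k\le q+m$, all three vertices appear in the definition of $A'_k$, and the inequalities in that definition are affine in $B_j$. So the inequalities with $j\in D_i(Q)$ are redundant. The event $\{Q^*=Q\}$ is determined by the sets $I_k$ with $k\le q+m$. Let $F$ be the event defined in the same way with the inequalities for $j\in D_i(Q)$ omitted. Then $F\in\cF$ and
\begin{equation}\label{eq:F}
 \{Q^*=Q\}\cap H\cap H'=F\cap H\cap H'.
\end{equation}
In particular, the left side of \eqref{eq:onescale} is at most $\E[|J_i|\one_{F\cap H}]$.

Now suppose that $H$ holds and that $a\in J_i$. At every time $s$ before $D_i(Q)$ we have $h_a(B_s-B_{q+m})\le12\sqrt t$. For $s\le q+m$ this follows from the definition of $J_i$, calmness and \eqref{eq:scales}, and for later $s$ it follows from \eqref{eq:template}. At every time $s$ after $D_i(Q)$ we have $h_a(B_s-B_{q+m})\ge35\sqrt t$.

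Let $l$ be an integer in the middle third of $D_i(Q)$. Apply Lemma~\ref{lem:bridge} to the rescaled bridge, at the time corresponding to $l$ and with $\eps=t^{-1/2}$. By the preceding paragraph, the event in that lemma implies both $H'$ and $a\in I_l$. Hence $\Prb(H',\,a\in I_l\mid\cF)\ge c/t$. Integrating over $a\in J_i$ and summing over $l$ gives
\[
 \E\Big[\one_{H'}\sum_{l\in D_i(Q)\cap\Z}|I_l|\ \Big|\ \cF\Big]\ge c\,|J_i|\qquad\text{on }H.
\]
Multiply by $\one_{F\cap H}$, take expectations and use \eqref{eq:F}. This proves \eqref{eq:onescale}.
\end{proof}

\subsection{Narrow blocks are rare}

We use two standard facts. First, a three-dimensional Brownian motion started at distance $x$ from the origin ever comes within distance $y\le x$ of it with probability $y/x$. So if $\rho$ is the norm of such a motion started at the origin, then
\begin{equation}\label{eq:bessel}
 \Prb\Big(\inf_{s\ge T}\rho(s)\le y\Big)\le\E\frac y{\rho(T)}\le\frac{Cy}{\sqrt T}.
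\end{equation}

Second, if $Y$ is a Brownian motion in a fixed dimension, then $e^{-v/2}Y(e^v)$ is a stationary Ornstein--Uhlenbeck process, which mixes exponentially fast. That is, for $T>0$ and $g\ge0$, the joint law of $(Y(s))_{s\le T}$ and $(Y(s))_{s\ge4^gT}$ is within total variation distance $Ce^{-cg}$ of the product of its marginals. We call this the \emph{mixing bound}.

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
\emph{Step 1: Change the measure.}
Write $W^\pm$ in the orthonormal coordinates
\[
 X^\pm=\frac{g_a(W^\pm)}{\sqrt{1+a^2}},\qquad Z^\pm=\frac{h_a(W^\pm)}{\sqrt{1+a^2}},
\]
where $g_a(x,y)=x+ay$. If $a\in J^R(Q)$, then $Z^\pm\ge-R$ on $[0,T_\pm]$.

Under a new measure $\tilde\Prb$, let $X^\pm$ be one-dimensional and $\beta^\pm$ three-dimensional Brownian motions, all independent and defined for all time. Set $Z^\pm=|Re+\beta^\pm|-R$, where $e$ is a fixed unit vector, and define $W^\pm$ and $V(Q)$ from $(X^\pm,Z^\pm)$. The three-dimensional Bessel process is the Doob transform of Brownian motion killed at zero. So the probability in the lemma is at most
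\[
 \tilde\E\bigg[\frac{R^2\,\one_{\{V(Q)<c_0w\}}}{|Re+\beta^-(T_-)|\,|Re+\beta^+(T_+)|}\bigg]
 \le\frac{CR^2}{\sqrt{T_-T_+}}\,\tilde\Prb(V(Q)<c_0w)^{1/2}.
\]
Here we used the Cauchy--Schwarz inequality and $\tilde\E|Re+\beta^\pm(T)|^{-2}\le C/T$. Since $w$ has order $\log L$, it remains to show that
\begin{equation}\label{eq:goal}
 \tilde\Prb(V(Q)<c_0w)\le Ce^{-cw}.
\end{equation}

\emph{Step 2: Bound $V(Q)$ by scale-invariant quantities.}
Let $\rho^\pm=|\beta^\pm|$, so that $\rho^\pm-2R\le Z^\pm\le\rho^\pm$. Recall from \eqref{eq:scales} that $R=o(\sqrt{t_i})$. Let $G'_i$ be the event that
\[
 \big|t_i^{-1/2}(X^+,\rho^+)(st_i)-\gamma(s)\big|\le\tfrac12\ \text{ for }s\in[0,4],\qquad
 \rho^+(s)\ge39\sqrt{t_i}\ \text{ for }s\ge2t_i.
\]
The new coordinates differ from the old ones by a rotation through an angle of at most $10^{-4}$, so $G_i'\subseteq G_i$ for large $n$. Put
\[
 M_i=1+\max_\pm\,\sup_{s\le n}\frac{|X^\pm(s)|}{\rho^\pm(s)+\sqrt{t_i}}.
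\]
Then $|W^\pm|\le M_i(\rho^\pm+\sqrt{t_i})$ and $h_a(W^\pm)\ge\rho^\pm-3R$. If $|a'-a|\le1/(100M_i)$, it follows that
\[
 h_{a'}(W^\pm)\ge0.99\,\rho^\pm-0.02\sqrt{t_i}.
\]
On $G_i'$, every such $a'\in\cA$ therefore lies in $J_i$. Consequently
\begin{equation}\label{eq:Vlower}
 V(Q)\ge10^{-4}\sum_{i\in\cI}\frac{\one_{G_i'}}{M_i}.
\end{equation}
We split $\cI$ into the $w$ groups $\Gamma_r=\{i:2^r\le i<2^{r+1}\}$, where $w\le r<2w$.

\emph{Step 3: Many of the events $G_i'$ hold in every group.}
By scaling, $\theta=\tilde\Prb(G_i')$ is an absolute constant. It is positive. Indeed, the first condition in $G_i'$ has positive probability by the support theorem, and given it, the second has probability at least $1/2$.

For $g\ge1$, let $G'_{i,g}\supseteq G_i'$ be the event obtained by imposing the two conditions only at times in $[4^{-g}t_i,4^gt_i]$. A Gaussian tail bound for the early times and \eqref{eq:bessel} for the late times give $\tilde\Prb(G'_{i,g}\setminus G_i')\le C2^{-g}$. Taking $g=\lfloor|i-j|/3\rfloor$ and applying the mixing bound to $G'_{i,g}$ and $G'_{j,g}$, we find that
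\[
 |\operatorname{Cov}(\one_{G_i'},\one_{G_j'})|\le Ce^{-c|i-j|}.
\]
By Chebyshev's inequality, outside an event of probability $\sum_{r\ge w}C2^{-r}\le C2^{-w}$, every group $\Gamma_r$ contains at least $\theta2^{r-1}$ indices $i$ for which $G_i'$ holds.

\emph{Step 4: In half of the groups, $M_i=O(i)$.}
For $j\ge1$, let
\[
 \zeta_j=\max_\pm\,\sup_{t_j\le s\le t_{j-1}}\frac{|X^\pm(s)|}{\rho^\pm(s)}.
\]
Conditioning on $X^\pm$ and using \eqref{eq:bessel} shows that $\tilde\Prb(\zeta_j>x)\le C/x$. Outside an event of probability $C4^we^{-c4^w}$, we have $\sup_{s\le t_i}|X^\pm(s)|\le2^w\sqrt{t_i}$ for all $i\in\cI$, and then
\begin{equation}\label{eq:Mi}
 M_i\le1+\max(2^w,\zeta_1,\dots,\zeta_i)\qquad\text{for all }i\in\cI.
\end{equation}

Let $\eta_w=\max_{j<2^{w+1}}\zeta_j$, and let $\eta_r=\max_{j\in\Gamma_r}\zeta_j$ for $w<r<2w$. Fix a large constant $\Lambda\ge1$. Call $r\in[w,2w)$ \emph{spoilt} if $\eta_{r'}>\Lambda2^r$ for some $r'\le r$. The number of spoilt indices is at most $\sum_r\Delta_r$, where
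\[
 \Delta_r=\#\{k\ge0:\eta_r>\Lambda2^{r+k}\}.
\]
By the union bound, $\tilde\Prb(\Delta_r>k)\le C/(\Lambda2^k)$ for $k\ge0$. Hence $\tilde\E(3/2)^{\Delta_r}\le1+C/\Lambda$, with $C$ independent of $\Lambda$.

The variables $\Delta_r$ with $r$ of a given parity depend on time intervals separated by factors of at least $4^{2^w}$. By the mixing bound, their joint law is within total variation distance $Cwe^{-c2^w}$ of a product law. So their sum is at least $w/4$ with probability at most
\[
 (1+C/\Lambda)^w(3/2)^{-w/4}+Cwe^{-c2^w},
\]
which is at most $Ce^{-cw}$ if $\Lambda$ is large enough. Thus, with probability at least $1-Ce^{-cw}$, at least $w/2$ indices $r$ are not spoilt.

For each such $r$, \eqref{eq:Mi} gives $M_i\le2\Lambda2^r$ throughout $\Gamma_r$. By Step~3, the group $\Gamma_r$ then contributes at least $\theta/(4\Lambda)$ to the sum in \eqref{eq:Vlower}. This proves \eqref{eq:goal} with $c_0=10^{-4}\theta/(8\Lambda)$.
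\end{proof}

\subsection{The lower bound}\label{subsec:lower}

In this section $S$ is a walk in $\R^d$, $d\ge2$, as in Theorem~\ref{thm:coupling}. For a unit vector $u$, let $\tau_u=\min\{k:\ip u{S_k}<0\}$. The estimates in the next lemma are classical for fixed $u$. We include a proof because we need them uniformly.

\begin{lemma}\label{lem:half}
Uniformly over unit vectors $u$ and integers $n\ge0$,
\[
 \frac c{\sqrt{n+1}}\le\Prb(\ip u{S_k}>0\text{ for }1\le k\le n)\le\Prb(\tau_u>n)\le\frac C{\sqrt{n+1}},
\]
and $\E[|S_n|^2\one_{\{\tau_u>n\}}]\le C\sqrt n$.
\end{lemma}

\begin{proof}
Put $Z_k=\ip u{S_k}$ and $q_k(u)=\Prb(\tau_u>k)$, which is non-increasing in $k$. By compactness of the sphere, $\E Z_1^+\ge c$. Hence $\Prb(Z_1>0)\ge c$ by the Cauchy--Schwarz inequality.

Reversing the steps shows that $q_k(u)=\Prb(Z_k=\max_{j\le k}Z_j)$. On this event, the next step raises the running maximum by its positive part. Therefore
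\[
 \E Z_1^+\sum_{k\le n}q_k(u)\le\E\max_{j\le n+1}Z_j\le2\sqrt{n+1},
\]
which gives the upper bound.

Let $n\ge1$ and $N=\lambda n$ for an integer $\lambda\ge2$. Considering a time at which $Z_0,\dots,Z_N$ is minimal, we get
\[
 1\le\sum_{j=0}^Nq_{N-j}(-u)\,q_j(u)\le\frac C{\sqrt\lambda}+C\sqrt N\,q_n(u),
\]
where the two terms account for $j\le n$ and $j>n$. A large fixed $\lambda$ gives $q_n(u)\ge c/\sqrt n$. Attaching a strictly positive first step gives the lower bound in the lemma.

Finally, $\E[|S_n|^2\one_{\{\tau_u>n\}}]\le\E|S_{\tau_u\wedge n}|^2=d\,\E[\tau_u\wedge n]\le C\sqrt n$.
\end{proof}

\begin{lemma}\label{lem:wedge}
If the unit vectors $u$ and $v$ make an angle $\varphi\in(0,1]$, then for all $N\ge1$ and $y\ge1$,
\[
 \Prb\big(\tau_v>N,\ \ip u{S_k}\ge-y\text{ for all }k\le N\big)\le\frac C{\sqrt N}\Big(\frac{y^2}N\Big)^{c\varphi}.
\]
\end{lemma}

\begin{proof}
Let $\nu=\pi/(\pi-\varphi)$, so that $1+\varphi/\pi\le\nu\le3/2$. We first check a uniform version of Spitzer's wedge estimate~\cite{Spitzer}: for $x>0$,
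\begin{equation}\label{eq:spitzer}
 \Prb\big(\ip u{B_s}\ge-x\text{ and }\ip v{B_s}\ge-x\text{ for all }s\le1\big)\le Cx^\nu.
\end{equation}
We may assume that $x<1/2$. After projecting onto the span of $u$ and $v$, the event says that a planar Brownian motion stays in a wedge of angle $\pi-\varphi$ up to time $1$. It starts on the bisector, within distance $2x$ of the apex. The map $z\mapsto z^\nu$ sends the wedge to a half-plane. By conformal invariance, the motion reaches distance $r$ from the apex before leaving the wedge with probability at most $C(x/r)^\nu$.

Let $\sigma$ be the first time that it leaves the wedge or reaches distance $1$ from the apex. Optional stopping, applied to the squared distance from the apex, gives
\[
 \E\sigma\le\int_0^1r\cdot C(x/r)^\nu\,dr\le Cx^\nu.
\]
On the event in \eqref{eq:spitzer}, either $\sigma\ge1$ or distance $1$ is reached inside the wedge. Both have probability at most $Cx^\nu$, which proves \eqref{eq:spitzer}. By Theorem~\ref{thm:coupling}, it follows that for every $N'\ge1$,
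\begin{equation}\label{eq:walkwedge}
 \Prb\big(\min(\ip u{S_k},\ip v{S_k})\ge-x\sqrt{N'}\text{ for all }k\le N'\big)\le Cx^\nu+C(N')^{-\delta}.
\end{equation}

Now let $M=\lceil\max(y^2,N^{1-\delta})\rceil$. If $M>N/2$, then $y^2/N$ is bounded below and the lemma follows from Lemma~\ref{lem:half}. Otherwise, condition on the first $M$ steps and apply \eqref{eq:walkwedge} with $N'=N-M$ and $x\sqrt{N'}=|S_M|+\sqrt M$. Since $(M/N)^{\nu/2}\ge N^{-\delta}$, the second term in \eqref{eq:walkwedge} can be absorbed into the first. By Lemma~\ref{lem:half}, the probability in the lemma is at most
\[
 C\Big(\frac MN\Big)^{\nu/2}\,\E\Big[\Big(1+\frac{|S_M|^2}M\Big)\one_{\{\tau_v>M\}}\Big]\le\frac C{\sqrt N}\Big(\frac MN\Big)^{(\nu-1)/2}.
\]
It remains to note that $M/N\le2(y^2/N)^\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\mathcal C$ be a spherical cap of angular radius $1/2$, with its surface measure, and put
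\[
 \Xi=\sum_{n/4\le k\le n/2}\int_{\mathcal C}\one_{E_k(u)}\,du.
\]
Lemma~\ref{lem:half}, applied on both sides of time $k$, gives $\Prb(E_k(u))\ge c/n$. So $\E\Xi\ge c$.

For the second moment, take $k\le l$ in $[n/4,n/2]$ and $u,v\in\mathcal C$ at angle $\varphi>0$. Put $j=l-k+1$. The event $E_k(u)\cap E_l(v)$ implies the following three conditions.
\begin{itemize}
\item The first $k$ steps, read backwards, have positive partial sums in direction $u$. This has probability at most $C/\sqrt n$.
\item The first half of the next $l-k$ steps have positive partial sums in direction $u$. The second half, read backwards, have positive partial sums in direction $v$. Call this event $F$. By Lemma~\ref{lem:half}, $\Prb(F)\le C/j$ and $\E[|S_l-S_k|^2\one_F]\le C$.
\item The last $n-l\ge n/2$ steps have partial sums that are positive in direction $v$ and at least $-|S_l-S_k|$ in direction $u$.
\end{itemize}
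Let $y=(jn)^{1/4}$. We bound the conditional probability of the third condition by Lemma~\ref{lem:wedge} when $|S_l-S_k|\le y$, and by Lemma~\ref{lem:half} otherwise. Since $\Prb(F,\,|S_l-S_k|>y)\le C/y^2$, we obtain
\[
 \Prb(E_k(u)\cap E_l(v))\le\frac Cn\bigg(\frac1j\Big(\frac jn\Big)^{c\varphi}+\frac1{\sqrt{jn}}\bigg)\le\frac C{nj}\Big(\frac jn\Big)^{c\varphi}.
\]
We have $j\le n/2$, and $\int_0^1\varphi^{d-2}(j/n)^{c\varphi}\,d\varphi\le C/\log^{d-1}(n/j)$. Integrating over $u$ and $v$ and summing over $k$ and $l$ gives
\[
 \E\Xi^2\le C\sum_{1\le j\le n/2}\frac1{j\log^{d-1}(n/j)}.
\]
This is $O(\log\log n)$ if $d=2$ and $O(1)$ if $d\ge3$. The proposition follows from $\Prb(\Xi>0)\ge(\E\Xi)^2/\E\Xi^2$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have found the order of magnitude of $P(n)$, but not an asymptotic formula. We end with two questions that our argument leaves open.

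\paragraph{The constant.}
In one dimension the constant can be read off from \eqref{eq:renewal}. For continuous symmetric steps, splitting at the last point of increase shows that one exists with probability $\sum_kp_kf_{n-k}$. This is the coefficient of $x^n$ in
\[
 \frac1{(1-x)\big(1+\frac12\log\frac1{1-x}\big)},
\]
which is $(2+o(1))/\log n$ by singularity analysis. In the plane we lose a constant factor by forcing the path to follow $\gamma$. Still, the heuristic in Section~\ref{sec:reform} suggests that the leading term is decided on scales where the walk is close to Brownian motion.

\begin{conjecture}
There is an absolute constant $c_{\mathrm{cut}}>0$ such that $P(n)=(c_{\mathrm{cut}}+o(1))/\log\log n$ for every walk in Theorem~\ref{thm:main}.
\end{conjecture}

\paragraph{Heavier tails.}
The moment of order $\kappa>2$ is used only through Theorem~\ref{thm:coupling}, and we do not know whether finite variance is enough. The rearrangement arguments in Section~\ref{subsec:useful} need no moments at all. It would therefore be interesting to know whether Theorem~\ref{thm:main} extends to walks attracted to a symmetric stable law.

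\appendix
\section{Overview of notation}\label{app:notation}
\begin{itemize}
\item $P(n)$, $P^{\mathrm{BM}}(\eps)$: the probabilities of a cut line for the walk and of an $\eps$-cut line for Brownian motion.
\item $h_a$: the height above the line of slope $a$, where $a\in\cA=[-10^{-4},10^{-4}]$.
\item $A_k$, $A'_k$: the slopes allowed at time $k$ by the past and by the future. Also $I_k=A_k\cap A'_k$ and $U_n=\bigcup_kI_k$.
\item $p_n$, $f_n$: the probabilities that $0$ is a point of increase, and that it is the only one.
\item $L=\log n$, $w=\lfloor\frac1{16}\log_2L\rfloor$ and $t_i=4^{-i}n$. The scales used are $\cI=\{i:2^w\le i<4^w\}$.
\item $Q$: a block of length $m$. The first active block is $Q^*$.
\item $W^\pm$: the two paths leaving $Q$, of durations $T_\pm$. Also $\pi_Q=m/\sqrt{T_-T_+}$.
\item $J^R(Q)$: the slopes allowed by $W^\pm$ with slack $R$.
\item $G_i$: the event that $W^+$ follows $\gamma$ at scale $t_i$.
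\item $J_i$: the slopes available for a new cut at scale $t_i$. Also $V(Q)=\sum_{i\in\cI}\one_{G_i}|J_i|$.
\end{itemize}

\end{document}
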